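\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}


\begin{document}

\title[The axisymmetric fractional Boussinesq system]
{Global regularity of the axisymmetric Boussinesq system with critical or weak fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness for the three-dimensional Boussinesq system with viscosity $\Lambda^\alpha$ and diffusion $\Lambda^\beta$, $0<\alpha,\beta<1$, for large axisymmetric data without swirl, provided that $\alpha+\beta\ge1$ and $\max(\alpha,\beta)>\frac{10-5\alpha}{10+2\alpha}$. This range contains viscosities of arbitrarily small order. It also contains the critical line $\alpha+\beta=1$ for $\alpha>0.616\ldots$, a longer interval than the one published for the planar system. The critical case follows from a H\"older estimate for the hypodissipative Navier-Stokes equations with an arbitrary bounded axisymmetric force.
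\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the amount of dissipation needed to keep axisymmetric buoyant flows smooth. We consider the Boussinesq system
\begin{equation}\label{bs}
\left\{\begin{array}{ll}
\partial_tv+v\cdot\nabla v+\Lambda^\alpha v+\nabla p=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho+\Lambda^\beta\rho=0,\\
\dv v=0,\\
v_{|t=0}=v_0,\quad\rho_{|t=0}=\rho_0,
\end{array}\right.
\end{equation}
for a velocity $v$, a density $\rho$ and a pressure $p$, where $\Lambda=(-\Delta)^{1/2}$. We write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, and $(e_r,e_\theta,e_z)$ is the cylindrical frame. A scalar is called axisymmetric if it depends only on $(r,z)$. A vector field is called axisymmetric if it equals $v^r(r,z)e_r+v^z(r,z)e_z$, so the absence of swirl is part of the definition.

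The vorticity of such a field is $\omega_\theta e_\theta$, and the quotient $\Gamma=\omega_\theta/r$ is not stretched by the flow. This is why axisymmetric Navier-Stokes flows are globally regular, as shown by Ladyzhenskaya \cite{La} and by Ukhovskii and Yudovich \cite{UY}. Buoyancy adds the source $-\partial_r\rho/r$ to the equation of $\Gamma$, which near the axis costs two derivatives of the density. For the usual viscosity and no diffusion, Abidi, Hmidi and Keraani \cite{AHK} overcame this loss when $\rho_0$ is supported away from the axis and in a horizontal slab. Hmidi and Rousset removed the condition on the support \cite{HR1}, and they also treated an inviscid fluid with the usual diffusion \cite{HR2}. Horizontal dissipation was studied by Miao and Zheng \cite{MZ1,MZ2}, and critical data by Houamed and Zerguine \cite{HZ}. All these works use a dissipation of order two.

In the plane much less is needed. Hmidi, Keraani and Rousset \cite{HKR1,HKR2} proved that a dissipation of order one in either equation suffices. Since then, the main question has been global regularity in the region $\alpha+\beta\ge1$, and especially on the \emph{critical line} $\alpha+\beta=1$. On this line it was obtained for $\alpha>0.913\ldots$ by Jiu, Miao, Wu and Zhang \cite{JMWZ}, for $\alpha>0.798\ldots$ by Stefanov and Wu \cite{SW}, and for $\alpha>\frac{10}{13}$ by Wu, Xu, Xue and Ye \cite{WXXY}. Stefanov, Wu, Xu and Ye \cite{SWXY1} reached $\alpha>\frac23$ for a small density. Very recently Li, Wu, Xu and Ye \cite{LWXY} reached $\alpha>\frac{\sqrt{57}-5}{4}=0.637\ldots$ for large data, by means of a quadratic normal form. For weaker viscosity, \cite{SWXY2} covers the range $\beta\ge\frac{4-2\alpha}{4+\alpha}$, $\alpha\le\sqrt{13}-3$.

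We know of no published large data result in dimension three in which both orders are smaller than one. To state ours, put
$$
h(\alpha)=\frac{10-5\alpha}{10+2\alpha},\qquad \alpha_*=\frac{\sqrt{305}-15}{4}=0.6160\ldots
$$
The function $h$ is decreasing, with $h(0)=1$ and $h(\alpha_*)=\alpha_*$, and $h(\alpha)>1-\alpha$ for $\alpha>0$.

\begin{Theo}\label{thm1}
Let $0<\alpha,\beta<1$ satisfy $\alpha+\beta\ge1$ and $\max(\alpha,\beta)>h(\alpha)$. Equivalently, assume one of the following:
$$
{\rm(I)}\quad \alpha>\alpha_*\ \hbox{ and }\ \alpha+\beta\ge1;
\qquad\qquad
{\rm(II)}\quad \alpha\le\alpha_*\ \hbox{ and }\ \beta>h(\alpha).
$$
Let $v_0,\rho_0\in H^\sigma(\RR^3)$, $\sigma>\frac52$, be axisymmetric, with $\dv v_0=0$. Then \eqref{bs} has a unique global solution $(v,\rho)\in C(\RR_+;H^\sigma)$, and this solution is smooth for $t>0$.
\end{Theo}

There is no condition on the size or on the support of the data. Two special cases are worth recording.

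\begin{cor}
Axisymmetric solutions of \eqref{bs} are globally regular on the critical line $\alpha+\beta=1$ for every $\alpha\in(\alpha_*,1)$. They are also globally regular for every $\alpha\in(0,1)$, however small, if $h(\alpha)<\beta<1$.
\end{cor}

Theorem \ref{thm1} does not cover the whole region $\alpha+\beta\ge1$. The part where $\max(\alpha,\beta)\le h(\alpha)$ is left open.

In case (I) the equation of the density plays almost no role. The main step is a statement about the forced equations
\begin{equation}\label{ns}
\partial_tv+v\cdot\nabla v+\Lambda^\alpha v+\nabla p=f,\qquad \dv v=0,\qquad v_{|t=0}=v_0.
\end{equation}

\begin{Theo}\label{thm2}
Let $\alpha_*<\alpha<1$, and let $f\in L^\infty(0,T;L^2\cap L^\infty)$ be an axisymmetric vector field. Every smooth axisymmetric solution of \eqref{ns} on $[0,T]$ satisfies
$$
\sup_{0\le t\le T}\|v(t)\|_{C^\alpha}\le C_0,
$$
where $C_0$ depends only on $\alpha$ and on upper bounds for $T$, $\|v_0\|_{H^3}$ and $\|f\|_{L^\infty(0,T;L^2\cap L^\infty)}$.
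\end{Theo}

Thus a bounded force of any size produces the same H\"older regularity as in the linear Stokes problem. This applies to every buoyancy obeying a maximum principle, including the purely transported density of \cite{AHK}.

Let us describe the difficulties. The planar results on the critical line subtract from the vorticity an explicit expression in $\rho$, linear as in \cite{HKR1} or quadratic as in \cite{LWXY}. The resulting commutators still contain derivatives of $\rho$ when $\alpha<\frac23$. In the axisymmetric setting they are moreover divided by $r$.

We use no such correction. In case (I) we write $v=u+w$, where $w$ stores the response to the force, one frequency at a time. At the frequency $2^k$ viscosity acts at the rate $2^{k\alpha}$. Where the local strain is smaller than this rate, a maximum principle keeps the corresponding piece of $w$ of size $2^{-k\alpha}$. Where the strain is larger, we remove the commutators from the equation of $w$ and hand them over to $u$. Then $w$ is bounded in $C^\alpha$ by construction, and $u$ is forced only at the points and frequencies where the strain exceeds $2^{k\alpha}$. Moreover $(\curl u)_\theta/r$ still solves an equation without stretching. In case (II) no splitting is needed, because diffusion itself removes the frequency $2^k$ from $\rho$ where the strain is smaller than $2^{k\beta}$.

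In both cases the production of $\|\Gamma\|_{L^2}^2$ is roughly
$$
\int|\nabla v|^q\,\frac{dx}{r^2},\qquad q=\frac{2-\alpha}{\max(\alpha,\beta)}.
$$
As in \cite{AHK}, the divergence of $r^{-2}$ at the axis is only logarithmic, and it does no harm. The kinetic energy bounds the strain at the frequency $2^j$ by $2^{5j/2}$. Hence viscosity absorbs the production when $\frac52(q-2)<\alpha$, which is the condition $\max(\alpha,\beta)>h(\alpha)$. The same count in the plane gives the curve of \cite{SWXY2}.

Splitting a solution into a rough part and a regular part goes back to Calder\'on \cite{Ca}. The comparison between strain and dissipation rate is a pointwise version of the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}.

Section 2 collects the harmonic analysis that we need. Section 3 contains the splitting of the velocity and the weighted estimate of the density. The a priori estimates are derived in Section 4, and both theorems are proved in Section 5.

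%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on the exponents. A constant $C_0$ may also depend on upper bounds for $T$, for the $H^3$ norm of the data, and for the quantity called $B$ in the statements below. A function is \emph{smooth} if it belongs to $H^n$, or to $C([0,T];H^n)$, for every $n$. The Leray projector is denoted by $\PP$.

Set $\mu=\alpha$ in case (I) and in Theorem \ref{thm2}, and $\mu=\beta$ in case (II). Then $\mu>h(\alpha)=(2-\alpha)/(2+\frac25\alpha)$. We can therefore fix $\tau>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{par}
s:=1-\frac\alpha2<\frac{q\mu}{2},\quad\hbox{where } q:=2+\tau,\qquad\hbox{and}\qquad \frac{5\tau}2<\vartheta\alpha .
\end{equation}
Note also that $\mu>\alpha_*>\frac35$.

Let $(\Delta_k)_{k\ge-1}$ be the usual radial, nonhomogeneous Littlewood-Paley decomposition \cite{BCD}. For $k\ge0$ the symbol of $\Delta_k$ is supported in $\{\frac34\le2^{-k}|\xi|\le\frac83\}$. We fix smooth radial multipliers $\tD_k$ with $\tD_k\Delta_k=\Delta_k$. For $k\ge0$ their symbols are dilates of one function and are supported in $\{\frac12\le2^{-k}|\xi|\le3\}$. The symbol of $\tD_{-1}$ is supported in a ball. Recall that $\|u\|_{C^a}\approx\sup_k2^{ka}\|\Delta_ku\|_{L^\infty}$ for $0<a<1$.

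We introduce the weights and local averages
$$
r_k=r+2^{-k},\qquad \la x\ra_k=1+2^k|x|,\qquad A_kf(x)=2^{3k}\int\la x-y\ra_k^{-10}|f(y)|\,dy .
$$
They satisfy
\begin{equation}\label{slow}
r_k(x)\le\la x-y\ra_k\,r_k(y),\qquad A_kf(x)\le\la x-y\ra_k^{10}A_kf(y).
\end{equation}
A convolution of $f$ with a Schwartz kernel at the scale $2^{-k}$ is bounded pointwise by a multiple of $A_kf$. The local strain of $u$ at the frequency $2^j$ is
$$
M_ju=A_j(\nabla\Delta_ju).
$$
Reproducing each block by a Schwartz kernel and using \eqref{slow}, we obtain
\begin{equation}\label{M1}
|\nabla\Delta_ju|\lesssim M_ju\lesssim2^jA_j(\Delta_ju)\lesssim 2^{\frac{5j}2}\|u\|_{L^2},
\qquad |\Delta_ju|\lesssim2^{-j}M_ju\quad\hbox{if } j\ge0,
\end{equation}
and
\begin{equation}\label{M2}
|\Delta_ju(x)-\Delta_ju(y)|\lesssim2^{-k}\la x-y\ra_k^{11}M_ju(x)\qquad\hbox{if } j\le k .
\end{equation}

\begin{lem}\label{lemA}
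\begin{enumerate}
\item For $0\le b\le2$ and $1\le p\le\infty$ we have $\|r_k^{-b}A_kf\|_{L^p}\lesssim\|r_k^{-b}f\|_{L^p}$.
\item For $j\le k$ and $2<m<\infty$,
\begin{align*}
\|r_k^{-1}A_jf\|_{L^2}&\lesssim(k-j+1)^{\frac12}\|r_j^{-1}f\|_{L^2},\\
\|r_k^{-1}A_jf\|_{L^m}&\lesssim2^{(k-j)(1-\frac2m)}\|r_j^{-1}f\|_{L^m}.
\end{align*}
\item If $|f|$ is axisymmetric, $\gamma\in\{0,1\}$ and $1\le p<\infty$, then
$$
A_jf\lesssim2^{\frac{2j}p}\,r_j^{\gamma-\frac1p}\,\|r_j^{-\gamma}f\|_{L^p}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
{\bf(1)} This follows from \eqref{slow} and Young's inequality.

{\bf(2)} Where $r>2^{-j}$ we have $r_j\le2r_k$, and (1) applies. Cut the tube $\{r\le2^{-j}\}$ into cylinders of height $2^{-j}$. On each of them $A_jf$ is comparable to a constant. It remains to observe that $\int_0^{2^{-j}}r_k^{-m}r\,dr$ is $O(k-j+1)$ for $m=2$ and $O(2^{k(m-2)})$ for $m>2$, whereas $\int_0^{2^{-j}}r_j^{-m}r\,dr\approx2^{j(m-2)}$.

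{\bf(3)} Rotate the ball $B(x,2^{-j})$ about the axis. The resulting set has measure comparable to $2^{-2j}r_j(x)$, and on it $r_j^{-\gamma}A_jf$ is comparable to its value at $x$. Now use (1).
\end{proof}

On an annulus, the fractional Laplacian can be replaced by a bounded operator with a strict damping. The device of subtracting a low frequency bump from a positive kernel is borrowed from Li \cite{Li}.

\begin{lem}\label{lemJ}
Let $0<\lambda<1$. There exist $a_\lambda>0$ and a real radial Schwartz function $J$ such that $\|J\|_{L^1}<a_\lambda$ and $|\xi|^\lambda=a_\lambda-\widehat J(\xi)$ for $\frac12\le|\xi|\le3$.
\end{lem}

\begin{proof}
We have $|\xi|^\lambda=\int(1-\cos\xi\cdot y)\nu(y)dy$ with $\nu=c|y|^{-3-\lambda}$. Take a real radial Schwartz function $b$ with $\int b=1$ and spectrum in $\{|\xi|<\frac12\}$, and take $\varepsilon>0$ with $\varepsilon|b|\le\nu$. Let $0\le\chi\le1$ be a radial cutoff equal to one near the origin. Put
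$$
\nu_\delta(y)=\nu(y)\chi(\delta y)\big(1-\chi(y/\delta)\big),\qquad a_\lambda=\int\nu_\delta .
$$
The function $e_\delta=|\xi|^\lambda-a_\lambda+\widehat{\nu_\delta}=\int(1-\cos\xi\cdot y)(\nu-\nu_\delta)dy$ tends to zero in $C^\infty_{\rm loc}(\RR^3\setminus\{0\})$ as $\delta\to0$. For the small values of $y$ this is clear, and for the large ones it follows by integration by parts.

Let $\zeta\in C_c^\infty(\RR^3\setminus\{0\})$ be radial and equal to one on the annulus. Then $J=\nu_\delta-\varepsilon b-\mathcal F^{-1}(\zeta e_\delta)$ has the required Fourier transform. Since $\nu_\delta-\varepsilon b\ge0$ wherever $\nu_\delta=\nu$, we have $\|J\|_{L^1}\le a_\lambda-\varepsilon+o(1)$.
\end{proof}

We put $J_k=2^{3k}J(2^k\cdot)$ and $L_k^\lambda\phi=2^{k\lambda}(a_\lambda\phi-J_k\star\phi)$, so that $\tD_kL_k^\lambda=\tD_k\Lambda^\lambda$ for $k\ge0$. Suppose that $v$ is smooth and divergence free and that $\partial_t\phi+v\cdot\nabla\phi+L_k^\lambda\phi=g$. Integration along characteristics and Gronwall's lemma give, for $1\le p\le\infty$,
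\begin{equation}\label{damp}
\|\phi(t)\|_{L^p}\le e^{-c2^{k\lambda}t}\|\phi(0)\|_{L^p}+\int_0^te^{-c2^{k\lambda}(t-t')}\|g(t')\|_{L^p}\,dt'.
\end{equation}

We next define the quantities to be estimated. Let $u$ be smooth, axisymmetric and divergence free. Its vorticity is $\omega=\Gamma X$ with $X=(-x_2,x_1,0)=re_\theta$. The scalar $\Gamma$ is smooth, and $|\Gamma|\le|\nabla\omega|$. Given $m\ge2$ and $\gamma\in\{0,1\}$, set
$$
Z=\omega\ \hbox{ if }\gamma=0,\qquad Z=\Gamma\ \hbox{ if }\gamma=1,\qquad G=|Z|^{\frac m2-1}Z,\qquad Y=\|Z\|_{L^m}^m,
$$
$$
\cD=\iint\frac{|G(x)-G(y)|^2}{|x-y|^{3+\alpha}}\,dx\,dy+\int\frac{|G|^2}{r^\alpha}\,dx,
\qquad
\cN_{m,\gamma}=\sup_{j\ge0}2^{\frac{j\vartheta\alpha}m}\|r_j^{-\gamma}\nabla\Delta_ju\|_{L^m}.
$$
We shall use the elementary equivalence
\begin{equation}\label{elem}
|G(x)-G(y)|\approx\big(|Z(x)|+|Z(y)|\big)^{\frac m2-1}|Z(x)-Z(y)|.
\end{equation}

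\begin{lem}\label{lemB}
For $j\ge0$ we have $\|r_j^{-\gamma}\nabla\Delta_ju\|_{L^m}^m\lesssim\min(Y,2^{-j\alpha}\cD)$. In particular,
\begin{equation}\label{ND}
\cN_{m,\gamma}^m\lesssim\cD^\vartheta\,Y^{1-\vartheta}.
\end{equation}
If $\|u\|_{L^2}\le B$, then for every $k\ge-1$
\begin{equation}\label{interp}
\sum_{j\ge0}\|r_k^{-\frac2q}M_ju\|_{L^q}\le C_0(k+2)^{\frac1q}\,\cN_{2,1}^{\frac2q}.
\end{equation}
\end{lem}

\begin{proof}
By the Biot-Savart law, $\nabla\Delta_ju$ is the convolution of $\omega$ with a Schwartz kernel of mean zero at the scale $2^{-j}$. The bound by $Y$ follows from Lemma \ref{lemA}(1). For the other bound we note that
$$
|\omega(x)-\omega(y)|\le r(y)|\Gamma(x)-\Gamma(y)|+|x-y|\,|\Gamma(x)|.
$$
Hence, for both values of $\gamma$,
$$
r_j^{-\gamma}|\nabla\Delta_ju|(x)\lesssim2^{3j}\int\la x-y\ra_j^{-10}|Z(x)-Z(y)|\,dy+\frac{\gamma|Z(x)|}{2^jr_j(x)}.
$$
We raise this to the power $m$ and apply Jensen's inequality. The result follows from $|Z(x)-Z(y)|^m\lesssim|G(x)-G(y)|^2$, together with
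$$
2^{3j}\la x-y\ra_j^{-10}\le2^{-j\alpha}|x-y|^{-3-\alpha},\qquad(2^jr_j)^{-m}\le(2^jr)^{-\alpha}.
$$
Finally, by \eqref{M1} and Lemma \ref{lemA}, and since $r_j\le r_k$ for $j>k$,
$$
\|r_k^{-\frac2q}M_ju\|_{L^q}^q\le\|M_ju\|_{L^\infty}^\tau\|r_k^{-1}M_ju\|_{L^2}^2\le C_0(k+2)\,2^{j(\frac{5\tau}2-\vartheta\alpha)}\cN_{2,1}^2.
$$
The exponent is negative by \eqref{par}, and \eqref{interp} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Study of the buoyancy force}

In this section we show that the force acts at high frequency only where the strain is large. The reason is the viscosity in case (I) and the diffusion in case (II).

\subsection{Splitting of the velocity}
Equation \eqref{ns} can be written $\partial_tv+\PP(\curl v\times v)+\Lambda^\alpha v=\PP f$.

\begin{prop}\label{split}
Let $\alpha_*<\alpha<1$, and let $v$ be a smooth axisymmetric solution of \eqref{ns} on $[0,T]$ with an axisymmetric force. Assume that $\|v(t)\|_{L^2}+\|f(t)\|_{L^2\cap L^\infty}\le B$. Then $v=u+w$, where $u$ and $w$ are axisymmetric and divergence free, and the following holds.
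\begin{enumerate}
\item $\|w(t)\|_{L^2}+\|w(t)\|_{C^\alpha}\lesssim B$.
\item The field $u$ is smooth, $u(0)=v_0$, and
\begin{equation}\label{equ}
\partial_tu+\PP(\curl u\times v)+\Lambda^\alpha u=\PP\sum_{k\ge-1}\tD_kg_k .
\end{equation}
\item The fields $g_k$ are axisymmetric, only finitely many are nonzero, and
$$
|g_k|\le C_0\big(2^{-k\alpha}U_k\big)^{\frac q2}+b_k,\qquad U_k=\sum_{i\ge0}\big(A_k\big((M_iu)^2\big)\big)^{\frac12},
$$
with $\sum_k2^{2k}\|b_k(t)\|_{L^2\cap L^\infty}\le C_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_0\ge5$ be an integer to be chosen. The implicit constants below do not depend on it. Put $P_j=\PP\tD_j$. We look for $w$ in the form
$$
w=\sum_{j\ge k_0}P_j\phi_j,\qquad \|\phi\|_*:=\sup_{j\ge k_0}2^{j\alpha}\|\phi_j\|_{L^\infty(0,T;L^2\cap L^\infty)}<\infty .
$$
The vector fields $\phi_j$ are not required to be localized in frequency.

{\bf Step 1: the commutators.}
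For $i\ge-1$ and $j\ge k_0$ define
$$
C_{ij}=\left\{\begin{array}{ll}
[P_j,\Delta_iv\cdot\nabla]\phi_j-(\nabla\Delta_iv)^TP_j\phi_j&\hbox{ if } i\le j-5,\\[2pt]
P_j(\Delta_iv\cdot\nabla\phi_j)-\curl(P_j\phi_j)\times\Delta_iv&\hbox{ if } i>j-5,
\end{array}\right.
$$
where $(\nabla v)^Tw=\sum_lw^l\nabla v^l$. Since $v$ is smooth, the series $\cR=\sum_{i,j}C_{ij}$ converges in $H^{-1}$. It depends linearly on $\phi$. The identity
\begin{equation}\label{lie}
v\cdot\nabla w+(\nabla v)^Tw=\curl w\times v+\nabla(v\cdot w)
\end{equation}
shows that the two expressions for $C_{ij}$ differ by a gradient. Therefore
\begin{equation}\label{PR}
\PP\cR=\sum_{j\ge k_0}P_j(v\cdot\nabla\phi_j)-\PP(\curl w\times v).
\end{equation}

Set $\phi_j^\sharp=|\phi_j|+A_j\phi_j$. We claim that
\begin{equation}\label{Cij}
|\Delta_kC_{ij}|\lesssim\min(1,2^{j-i})\,A_k\big(M_iv\;\phi_j^\sharp\big).
\end{equation}
If $K_j$ is the kernel of $P_j$, then incompressibility gives
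$$
[P_j,\Delta_iv\cdot\nabla]\phi_j(x)=\sum_l\int\partial_lK_j(x-y)\big(\Delta_iv^l(y)-\Delta_iv^l(x)\big)\phi_j(y)\,dy.
$$
So for $i\le j-5$ the claim follows from \eqref{M1} and \eqref{M2}. For $i>j-5$ we estimate the two terms separately, using $|\Delta_iv|\lesssim2^{-i}M_iv$. The first term equals $P_j\dv(\phi_j\otimes\Delta_iv)$ and contributes only if $|j-k|\le3$. In the second we use $|\curl P_j\phi_j|\lesssim2^jA_j\phi_j$. This proves \eqref{Cij}.

By the spectral supports, $\Delta_kC_{ij}$ vanishes outside the three regimes
$$
|j-k|\le C;\qquad j<k\ \hbox{ and }\ |i-k|\le C;\qquad j>k\ \hbox{ and }\ |i-j|\le C.
$$
Let $\delta=\min(1-\alpha,\alpha-\frac12)>0$. In each regime we have
$$
\min(1,2^{j-i})\,2^{(k-j)\alpha}\lesssim\min\big(1,2^{\frac{k-i}2}\big)\,2^{-\delta|j-k|}.
$$
The Cauchy-Schwarz inequality now gives, for every $k\ge-1$,
\begin{equation}\label{Rk}
|\Delta_k\cR|\lesssim2^{-k\alpha}\,V_k\,\Phi_k,
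\end{equation}
where
\begin{align*}
V_k&=\sum_{i\ge-1}\min\big(1,2^{\frac{k-i}2}\big)\big(A_k\big((M_iv)^2\big)\big)^{\frac12},\\
\Phi_k&=\sum_{j\ge k_0}2^{-\delta|j-k|}\,2^{j\alpha}\big(A_k\big((\phi_j^\sharp)^2\big)\big)^{\frac12}.
\end{align*}
The function $V_k$ depends only on $v$, and $\|\Phi_k\|_{L^2\cap L^\infty}\lesssim\|\phi\|_*$.

{\bf Step 2: construction of $w$.}
For a small $\eta>0$, consider the linear system
\begin{equation}\label{phi}
\partial_t\phi_k+v\cdot\nabla\phi_k+L_k^\alpha\phi_k=\Delta_kf+\mathbf 1_{\{V_k\le\eta2^{k\alpha}\}}\Delta_k\cR,
\qquad\phi_k(0)=0,
\end{equation}
where $k\ge k_0$. By \eqref{Rk} the last term is $O(\eta\|\phi\|_*)$ in $L^2\cap L^\infty$, and by \eqref{damp} solving the equation gains a factor $2^{-k\alpha}$. We fix $\eta$, depending only on $\alpha$, so that the associated affine map is a contraction for $\|\cdot\|_*$. Then \eqref{phi} has a unique solution, and $\|\phi\|_*\lesssim B$. This proves (1).

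Axisymmetric fields are exactly the fields equivariant under the rotations about the axis and the reflections in planes containing it. These maps preserve the system \eqref{phi}. By uniqueness, $\phi_k$, $w$ and $\cR$ are axisymmetric.

{\bf Step 3: the equation of $u$.}
Define
$$
g_k=\Delta_k(f+\cR)\quad\hbox{for }k<k_0,\qquad g_k=\mathbf 1_{\{V_k>\eta2^{k\alpha}\}}\Delta_k\cR\quad\hbox{for }k\ge k_0.
$$
We apply $P_k$ to \eqref{phi}, sum over $k\ge k_0$ and use \eqref{PR}. The result is
$$
\partial_tw+\PP(\curl w\times v)+\Lambda^\alpha w=\PP f-\PP\sum_{k\ge-1}\tD_kg_k.
$$
Hence $u=v-w\in L^\infty(0,T;L^2)$ solves \eqref{equ} with $u(0)=v_0$.

Since $v$ is smooth, the functions $V_k$ are bounded uniformly in $k$. Thus $g_k=0$ for large $k$, and the right side of \eqref{equ} belongs to $L^\infty(0,T;H^n)$ for all $n$. By \eqref{lie}, equation \eqref{equ} is a linear transport-diffusion system with smooth coefficients and a term of order zero. It is well posed in $L^2$ and in every $H^n$, so $u$ is smooth.

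{\bf Step 4: size of $g_k$.}
By (1) we have $M_iw\lesssim B2^{i(1-\alpha)}$, and $0<1-\alpha<\frac12$. Also $M_{-1}v\lesssim B$. Consequently
$$
V_k\le U_k+CB2^{k(1-\alpha)}.
$$
Since $\alpha>\frac12$, we can choose $k_0$, depending on $B$, so that $CB2^{k(1-\alpha)}\le\frac\eta22^{k\alpha}$ for $k\ge k_0$. For such $k$, on the set $\{V_k>\eta2^{k\alpha}\}$ we have $V_k\le2U_k$ and $2^{-k\alpha}U_k\ge\frac\eta2$. Then \eqref{Rk} gives (3) with $b_k=0$.

For $k<k_0$ we use \eqref{Rk} and the inequality $y\le1+y^{q/2}$ for $y\ge0$. This gives (3) with $b_k=|\Delta_kf|+C_0\Phi_k$.
\end{proof}

\subsection{Weighted regularity of the density}
In the next statement $\Gamma$ and $\cN_{m,\gamma}$ refer to the field $v$.

\begin{prop}\label{dens}
Assume {\rm(II)}. Let $(v,\rho)$ be a smooth axisymmetric solution of \eqref{bs} on $[0,T]$, with $\|v(t)\|_{L^2}+\|\rho(t)\|_{L^2\cap L^\infty}\le B$. Then for $(m,\gamma)=(2,1)$ and all $t\le T$,
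\begin{equation}\label{eqdens}
\sum_{k\ge-1}2^{ks}\|r_k^{-\gamma}\Delta_k\rho\|_{L^m([0,t]\times\RR^3)}\le C_0\big(1+\|\cN_{m,\gamma}\|_{L^m(0,t)}\big).
\end{equation}
If moreover $\|\Gamma\|_{L^\infty(0,T;L^2)}\le B$, then \eqref{eqdens} also holds for $m=\frac{10}3$ and $\gamma\in\{0,1\}$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^m([0,t]\times\RR^3)$, and put $\cN=\cN_{m,\gamma}$,
$$
e_k=\|r_k^{-\gamma}\Delta_k\rho\|,\qquad E=\sum_k2^{ks}e_k.
$$
The sum $E$ is finite because $\rho$ is smooth. Since $e_k\le C_02^k$, it suffices to estimate the terms with $k\ge k_0$, for an integer $k_0\ge0$ depending on $B$.

{\bf Step 1: the localized equation.}
Let $K_k$ now be the kernel of $\Delta_k$. As in \cite{CET}, we write the commutator in terms of increments:
\begin{equation}\label{loc}
(\partial_t+v\cdot\nabla+L_k^\beta)\Delta_k\rho(x)=\int\nabla K_k(x-y)\cdot\big(v(x)-v(y)\big)\big(\rho(y)-\rho(x)\big)dy .
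\end{equation}
Let $V=\sum_{j\ge-1}M_jv$. By \eqref{M1} and \eqref{M2},
$$
|v(x)-v(y)|\lesssim2^{-k}\la x-y\ra_k^{11}\big(V(x)+V(y)\big).
$$
So the right side of \eqref{loc} is bounded by a multiple of
$$
Q_k(x)=2^{3k}\int\la x-y\ra_k^{-30}\big(V(x)+V(y)\big)|\rho(x)-\rho(y)|\,dy.
$$
We divide \eqref{loc} by $\varrho=(r^2+N^22^{-2k})^{\gamma/2}$. Since $\varrho(y)\le(1+2^k|x-y|/N)\varrho(x)$, the operator $g\mapsto\varrho^{-1}J_k\star(\varrho g)$ has norm at most $\int|J(y)|(1+|y|/N)dy$ on $L^m$. We fix $N$ so that this is less than $a_\beta$. The damping is then preserved, and $\varrho\approx r_k^\gamma$.

The transport of the weight is harmless. Indeed $|v\cdot\nabla\varrho|/\varrho\le|v^r|/r\le|\nabla v|\lesssim V$, and $V|\Delta_k\rho|\lesssim Q_k$ because $K_k$ has mean zero. Arguing as for \eqref{damp} and using Young's inequality in time, we get
\begin{equation}\label{ek}
e_k\lesssim2^k\|\Delta_k\rho_0\|_{L^m}+2^{-k\beta}\|r_k^{-\gamma}Q_k\|.
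\end{equation}
The first term contributes at most $C\|\rho_0\|_{H^3}$ to $E$.

{\bf Step 2: the velocity factor.}
We claim that for each $k\ge0$ there is a function $U\ge0$ such that
\begin{equation}\label{VU}
V\le C_02^{\frac k2}+U,\qquad\|r_k^{-\gamma}U^{\frac q2}\|_{L^m}\le C_0(k+2)\,\cN .
\end{equation}
For $(m,\gamma)=(2,1)$ we take $U=\sum_{j\ge0}M_jv$ and apply \eqref{interp}.

Let now $m=\frac{10}3$. We have $\|\nabla\Delta_jv\|_{L^2}\lesssim2^jB$, and $\|r_j^{-1}\nabla\Delta_jv\|_{L^2}\lesssim B$ by Lemma \ref{lemB}. Lemma \ref{lemA}(3) then gives, for $j\ge0$,
\begin{equation}\label{sup}
M_jv\lesssim B\min\big(2^{2j}r_j^{-\frac12},\,2^jr_j^{\frac12}\big)\le B2^{\frac{3j}2}.
\end{equation}
Therefore
$$
\|r_j^{-\gamma}(M_jv)^{\frac q2}\|_{L^m}\le C_0\,2^{\frac{3j}{10}(\frac{5\tau}2-\vartheta\alpha)}\,\cN,
$$
which decays geometrically in $j$. If $\gamma=0$, we again take $U=\sum_{j\ge0}M_jv$ and use the triangle inequality in $L^{qm/2}$. If $\gamma=1$, we take
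\begin{equation}\label{Usharp}
U=\sum_{0\le j\le k}\mathbf 1_{\{r>2^{-j}\}}M_jv+\sum_{j>k}M_jv.
\end{equation}
On the support of the $j$-th term we have $r_j\le2r_k$, which gives the second part of \eqref{VU}. The first part holds because \eqref{sup} gives $M_jv\lesssim B2^{j/2}$ where $r\le2^{-j}$.

Let $0<\eta<1$. Since $\beta>\frac12$, it follows from \eqref{VU} that, if $k_0$ is large in terms of $\eta$ and $B$,
\begin{equation}\label{Veta}
2^{-k\beta}V\le2\eta+\eta^{-\frac\tau2}\big(2^{-k\beta}U\big)^{\frac q2}\qquad\hbox{for }k\ge k_0.
\end{equation}

{\bf Step 3: the density factor.}
We decompose $\rho(x)-\rho(y)=D'+D''$. If $(m,\gamma)=(\frac{10}3,1)$, then $D''$ is the sum of the increments of the blocks $\Delta_j\rho$ with $j\le k$ and $r(x)\le2^{-j}$. In the other two cases $D''=0$. The indices occurring in $D''$ form an initial segment, so $|D''|\lesssim B$ and $|D'|\lesssim B$.

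By \eqref{Veta}, \eqref{M1} and \eqref{M2}, the contribution of $D'$ to $2^{-k\beta}Q_k$ is at most a multiple of
$$
\eta I_k+\eta^{-\frac\tau2}B\,2^{-\frac{kq\beta}2}\big(U^{\frac q2}+A_k(U^{\frac q2})\big),
$$
where
$$
I_k={\sum_{j\le k}}'\,2^{j-k}A_j(\Delta_j\rho)+\sum_{j>k}\big(|\Delta_j\rho|+A_k(\Delta_j\rho)\big).
$$
The prime means that the indices occurring in $D''$ are omitted. In all three cases Lemma \ref{lemA} gives
$$
\|r_k^{-\gamma}I_k\|\lesssim\sum_{j\le k}(k-j+1)2^{j-k}e_j+\sum_{j>k}e_j.
$$
For $(m,\gamma)=(\frac{10}3,1)$ this uses that $r_j\le2r_k$ in every term which is kept. Now $0<s<1$ and $s<q\beta/2$. Hence the total contribution of $D'$ to $E$ is at most
\begin{equation}\label{D1}
C\eta E+C_0\,\eta^{-\frac\tau2}\|\cN\|_{L^m(0,t)}.
\end{equation}

{\bf Step 4: low frequencies near the axis.}
Let $(m,\gamma)=(\frac{10}3,1)$. We have $|D''|\lesssim\la x-y\ra_k^{11}I_k''(x)$, where
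$$
I_k''=\sum_{j\le k}\mathbf 1_{\{r\le2^{-j}\}}2^{j-k}A_j(\Delta_j\rho)\lesssim\frac B{2^kr_k}.
$$
By \eqref{VU} and \eqref{slow}, the contribution of $D''$ to $2^{-k\beta}Q_k$ is at most
$$
C_0\,2^{k(\frac12-\beta)}I_k''+C_0\,2^{-k\beta}(W+A_kW),\qquad W=\frac U{2^kr_k}.
$$
We apply Lemma \ref{lemA}(2) to the first term. Since $e_j\le2^{-js}E$ and $s>\frac35$,
$$
\|r_k^{-1}I_k''\|\lesssim\sum_{j\le k}2^{-\frac35(k-j)}e_j\lesssim2^{-\frac{3k}5}E.
$$
For the second term, \eqref{Usharp} gives
$$
\|r_k^{-1}W\|_{L^m}\lesssim\sum_{j\ge0}\min(1,2^{j-k})\,\|r_j^{-1}M_jv\|_{L^m}\lesssim2^{-\frac{3k\vartheta\alpha}{10}}\cN .
$$
So the total contribution of $D''$ to $E$ is at most
\begin{equation}\label{D2}
C_0E\sum_{k\ge k_0}2^{k(\frac9{10}-\frac\alpha2-\beta)}+C_0\|\cN\|_{L^m(0,t)}\sum_{k\ge k_0}2^{k(s-\beta-\frac{3\vartheta\alpha}{10})},
\end{equation}
with $C_0$ independent of $k_0$. The first exponent is negative because $\beta>h(\alpha)$ and
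$$
h(\alpha)-\Big(\frac9{10}-\frac\alpha2\Big)=\frac{\alpha^2-\frac95\alpha+1}{10+2\alpha}>0.
$$
The second is negative because \eqref{par} gives $s-\beta<\frac\tau2<\frac{\vartheta\alpha}5$.

To conclude, we choose $\eta$ small and then $k_0$ large. The multiples of $E$ in \eqref{D1} and \eqref{D2} then add up to at most $E/2$, and \eqref{eqdens} follows from \eqref{ek}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A priori estimates}

\subsection{Weak a priori estimates}
For smooth solutions, the maximum principle \cite{CC} and the energy identity give
\begin{equation}\label{energy}
\|\rho(t)\|_{L^2\cap L^\infty}\le\|\rho_0\|_{L^2\cap L^\infty},\qquad
\|v(t)\|_{L^2}\le\|v_0\|_{L^2}+\int_0^t\|f\|_{L^2}\,dt',
\end{equation}
where $f=\rho e_z$ in the case of \eqref{bs}. These estimates provide the constant $B$ of Section 3. We shall also use the following pointwise bound \cite{SY,AHK2}, valid for every smooth axisymmetric divergence free field $u$ with $\curl u=\Gamma X$:
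\begin{equation}\label{biot}
|u^r/r|\lesssim|\cdot|^{-2}\star|\Gamma|.
\end{equation}

The next proposition is the basic inequality for the vorticity. In it, $Z$, $G$, $Y$ and $\cD$ refer to the field $u$.

\begin{prop}\label{vort}
Let $0<\alpha<1$. Let $u$ and $v$ be smooth axisymmetric divergence free fields satisfying \eqref{equ}, with axisymmetric $g_k$. For $m\ge2$ and $\gamma\in\{0,1\}$,
$$
\frac{dY}{dt}+c\,\cD\lesssim(1-\gamma)\int\Big|\frac{v^r}r\Big|\,|G|^2dx+\Big(\sum_{k\ge-1}2^{ks}\big\||Z|^{\frac m2-1}r_k^{-\gamma}A_kg_k\big\|_{L^2}\Big)^2 .
$$
\end{prop}

\begin{proof}
Put $F_k=\tD_kg_k$. Taking the curl of \eqref{equ} gives, for $\omega=\curl u$,
\begin{equation}\label{eqom}
\partial_t\omega+v\cdot\nabla\omega+\Lambda^\alpha\omega=\frac{v^r}r\,\omega+\sum_k\curl F_k .
\end{equation}
We may regard a function of $(r,z)$ as a function on $\RR^4\times\RR$ which is radial in the first variable. Then $\Delta(\Gamma X)=(\Delta_{\RR^5}\Gamma)X$. The same relation holds for the heat semigroups. By subordination, $\Lambda^\alpha(\Gamma X)=(\cL\Gamma)X$, where $\cL=(-\Delta_{\RR^5})^{\alpha/2}$. Thus
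\begin{equation}\label{eqG}
\partial_t\Gamma+v\cdot\nabla\Gamma+\cL\Gamma=\sum_kH_k,\qquad H_k=\frac{\partial_zF_k^r-\partial_rF_k^z}r .
\end{equation}
We multiply \eqref{eqom} or \eqref{eqG} by $\psi=|Z|^{m-2}Z$ and integrate over $\RR^3$.

{\bf The dissipation.}
We show that the dissipative term is at least $c\cD$. For $\gamma=0$, symmetrization and \eqref{elem} give the double integral in $\cD$. The term $\int|G|^2r^{-\alpha}dx$ is then controlled by the fractional Hardy inequality \cite{He} in each horizontal plane.

For $\gamma=1$, the Lebesgue measure of $\RR^3$ corresponds to a multiple of $r^{-2}dx$ on $\RR^5$. By the convexity of $|\cdot|^m$ and \eqref{elem}, we have on $\RR^5$
$$
\psi\,\cL\Gamma(x)\ge\frac1m\cL\big(|\Gamma|^m\big)(x)+c\int_{\RR^5}\frac{|G(x)-G(y)|^2}{|x-y|^{5+\alpha}}\,dy.
$$
The formula for Riesz potentials in $\RR^4$ gives $\cL(r^{-2})=c_\alpha r^{-2-\alpha}$ with $c_\alpha>0$. We integrate against $r^{-2}dx$ and move $\cL$ onto the weight. This is justified by truncating the kernel, since $r^{-2}$ is an $A_1$ weight on $\RR^5$. The first term yields $c\int_{\RR^3}|G|^2r^{-\alpha}dx$.

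It remains to recover the double integral over $\RR^3\times\RR^3$. Let $\ell$ be the distance between the meridian coordinates $(r,z)$ of $x$ and $(r',z')$ of $y$. If $\ell\le r/2$, then
$$
\int_{S^1}\frac{r'\,d\varphi}{|x-y|^{3+\alpha}}\approx\ell^{-2-\alpha}\approx\int_{S^3}\frac{r'^3\,d\varphi}{|x-y|^{5+\alpha}},
$$
where $\varphi$ is the angular variable of $y$, in $\RR^3$ on the left and in $\RR^5$ on the right. So this region is controlled by the five-dimensional double integral. If $\ell>r/2$, then $|x-y|\ge\frac13\max(r,r')$, and the contribution is at most $C\int|G|^2r^{-\alpha}dx$.

{\bf The source.}
Fix $k$ and put $a=r_k^{-\gamma}A_kg_k$. Let $\bar\psi$ be the convolution of $\psi$ with a radial mollifier at the scale $2^{-k}$, supported in $B(0,2^{-k})$. Then
$$
|\psi-\bar\psi|+2^{-k}|\nabla\bar\psi|\lesssim O,\qquad O(x):=2^{3k}\int_{|x-y|\le2^{-k}}|\psi(x)-\psi(y)|\,dy.
$$
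We also have $|\nabla^nF_k|\lesssim2^{nk}A_kg_k$ for $n\le2$. If $\gamma=0$, we write $\psi=(\psi-\bar\psi)+\bar\psi$ and integrate by parts in the second term. This gives $|\int\curl F_k\cdot\psi\,dx|\lesssim2^k\int aO\,dx$.

If $\gamma=1$, we note that $|H_k|\le\min(|\curl F_k|/r,|\nabla\curl F_k|)\lesssim2^ka$. Let $\chi(r)$ be a cutoff at the scale $2^{-k}$, equal to one for $r\le2^{-k}$ and to zero for $r\ge2^{1-k}$. We write
$$
\psi=\chi\psi+(1-\chi)(\psi-\bar\psi)+(1-\chi)\bar\psi .
$$
In the last term we integrate by parts in $(r,z)$, using $dx/r=2\pi\,dr\,dz$ and $r\approx r_k$ on the support of $1-\chi$. We obtain
$$
\Big|\int H_k\psi\,dx\Big|\lesssim2^k\int aO\,dx+2^k\int_{r\le2^{1-k}}a|\psi|\,dx.
$$
By \eqref{elem},
$$
|\psi(x)-\psi(y)|\lesssim\big(|Z(x)|+|Z(y)|\big)^{\frac m2-1}|G(x)-G(y)|,
$$
and $a(x)\approx a(y)$ for $|x-y|\le2^{-k}$. By the Cauchy-Schwarz inequality, both $\int aO\,dx$ and $\int_{r\le2^{1-k}}a|\psi|\,dx$ are at most $C2^{-k\alpha/2}\cD^{1/2}\||Z|^{\frac m2-1}a\|_{L^2}$. We sum over $k$ and apply Young's inequality.
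\end{proof}

\subsection{Strong a priori estimates}
We now prove that the velocity is bounded in $C^{2/5}$ in both cases. This is a subcritical bound, since $\frac25>1-\mu$.

\begin{prop}\label{strong1}
Under the assumptions of Theorem \ref{thm2}, we have $\|v(t)\|_{C^{2/5}}\le C_0$ on $[0,T]$.
\end{prop}

\begin{proof}
Let $v=u+w$ be the splitting of Proposition \ref{split}. By \eqref{energy}, $\|u\|_{L^2}\le C_0$. We apply Proposition \ref{vort} to $u$ twice.

First take $(m,\gamma)=(2,1)$. By Lemma \ref{lemA}(1) with $p=q/2$, and by \eqref{interp},
$$
\|r_k^{-1}U_k^{\frac q2}\|_{L^2}^{\frac2q}=\|r_k^{-\frac2q}U_k\|_{L^q}\lesssim\sum_{i\ge0}\|r_k^{-\frac2q}M_iu\|_{L^q}\le C_0(k+2)^{\frac1q}\cN_{2,1}^{\frac2q}.
$$
Since $s<q\alpha/2$, it follows that $\sum_k2^{ks}\|r_k^{-1}A_kg_k\|_{L^2}\le C_0(1+\cN_{2,1})$. In view of \eqref{ND},
$$
\frac{dY}{dt}+c\,\cD\le C_0\big(1+\cD^\vartheta Y^{1-\vartheta}\big).
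$$
The inequalities of Young and Gronwall give $\|\Gamma\|_{L^2}\le C_0$. By \eqref{biot} and the Hardy-Littlewood-Sobolev inequality, $\|u^r/r\|_{L^6}\le C_0$.

Next take $(m,\gamma)=(5,0)$. The horizontal part of $w$ vanishes on the axis, so $|w^r/r|\le C_0r^{\alpha-1}$. Using the embedding $H^{1/4}\subset L^{12/5}$, we find
$$
\int\Big|\frac{v^r}r\Big||G|^2dx\le C_0\|G\|_{H^{1/4}}^2+C_0\int\frac{|G|^2}{r^{1-\alpha}}dx .
$$
Since $\frac14<\frac\alpha2$ and $1-\alpha<\alpha$, this is bounded by an arbitrarily small multiple of $\cD$ plus $C_0Y$.

To estimate the source, let $p=3+q=5+\tau$. By \eqref{M1},
$$
\|M_iu\|_{L^p}^p\le C_0\,2^{i(\frac{5\tau}2-\vartheta\alpha)}\cN_{5,0}^5\qquad(i\ge0).
$$
Summing in $i$, we get $\|\omega\|_{L^p}+\|U_k\|_{L^p}\le C_0(1+\cN_{5,0}^{5/p})$, uniformly in $k$. H\"older's inequality gives
$$
\big\||\omega|^{\frac32}A_kg_k\big\|_{L^2}\le C_0\,2^{-\frac{kq\alpha}2}\|\omega\|_{L^p}^{\frac32}\|U_k\|_{L^p}^{\frac q2}+CY^{\frac3{10}}\|b_k\|_{L^5}.
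$$
Therefore
$$
\frac{dY}{dt}+c\,\cD\le C_0\big(1+Y+\cN_{5,0}^5\big)\le C_0\big(1+Y+\cD^\vartheta Y^{1-\vartheta}\big),
$$
and so $\|\curl u\|_{L^5}\le C_0$. By Bernstein's inequality $\|\nabla\Delta_ju\|_{L^\infty}\le C_02^{3j/5}$. Thus $u$ is bounded in $C^{2/5}$, and so is $v=u+w$.
\end{proof}

In case (II) the viscosity may be too weak to absorb a stretching rate which is only in $L^6$. For this reason we also propagate a higher norm of $\Gamma$.

\begin{prop}\label{strong2}
Assume {\rm(II)}. Every smooth axisymmetric solution of \eqref{bs} on $[0,T]$ satisfies
$$
\|(v^r/r)(t)\|_{L^\infty}+\|v(t)\|_{C^{2/5}}\le C_0 .
$$
\end{prop}

\begin{proof}
Equation \eqref{equ} holds with $u=v$ and $g_k=(\Delta_k\rho)e_z$. Suppose that \eqref{eqdens} is available for a pair $(m,\gamma)$. If $\gamma=0$, suppose also that $\|v^r/r\|_{L^\infty}\le C_0$. Put $S(t)=\sum_k2^{ks}\|r_k^{-\gamma}\Delta_k\rho(t)\|_{L^m}$. By Proposition \ref{vort} and H\"older's inequality,
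$$
\frac{dY}{dt}+c\,\cD\le C_0Y+CY^{1-\frac2m}S^2\le C_0Y+CS^m .
$$
We integrate in time and use Minkowski's inequality, \eqref{eqdens} and \eqref{ND}:
$$
Y(t)+c\int_0^t\cD\,dt'\le C_0+C_0\int_0^t\big(Y+\cD^\vartheta Y^{1-\vartheta}\big)dt'.
$$
The inequalities of Young and Gronwall give $Y\le C_0$.

We apply this argument three times. The pair $(2,1)$ bounds $\Gamma$ in $L^2$, which makes the second part of Proposition \ref{dens} available. The pair $(\frac{10}3,1)$ then bounds $\Gamma$ in $L^{10/3}$. Since $2<3<\frac{10}3$, inequality \eqref{biot} bounds $v^r/r$ in $L^\infty$. Finally, the pair $(\frac{10}3,0)$ bounds $\omega$ in $L^{10/3}$.

By Lemma \ref{lemB} and Lemma \ref{lemA}(3), we conclude that for $j\ge0$
$$
|\nabla\Delta_jv|\lesssim M_jv\le C_0\,2^{\frac{3j}5}\min\big(r_j^{\frac7{10}},r_j^{-\frac3{10}}\big)\le C_0\,2^{\frac{3j}5}.
$$
This is the required bound in $C^{2/5}$.
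\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}

We need a lemma which improves subcritical H\"older exponents. Suprema are taken over $[0,T]$, and $C^0$ stands for $L^\infty$.

\begin{lem}\label{boot}
Let $0<a<1$, $0\le b<1$ and $k\ge0$. Smooth solutions of \eqref{ns} satisfy
\begin{equation}\label{bv}
\sup\|\Delta_kv\|_{L^\infty}\lesssim2^{-\frac{3k}2}\|v_0\|_{H^3}+2^{-k\alpha}\sup\big(\|\Delta_kf\|_{L^\infty}+2^{k(1-2a)}\|v\|_{C^a}^2\big).
\end{equation}
Smooth solutions of \eqref{bs} also satisfy
\begin{equation}\label{br}
\sup\|\Delta_k\rho\|_{L^\infty}\lesssim2^{-\frac{3k}2}\|\rho_0\|_{H^3}+2^{k(1-\beta-a-b)}\sup\big(\|v\|_{C^a}\|\rho\|_{C^b}\big).
\end{equation}
\end{lem}

\begin{proof}
Estimate \eqref{br} follows from \eqref{loc} and \eqref{damp}. For \eqref{bv}, let $\mathcal K_k$ be the matrix kernel of $\PP\Delta_k$. Since $\dv v=0$,
\begin{multline*}
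(\partial_t+v\cdot\nabla+L_k^\alpha)\Delta_kv(x)=\PP\Delta_kf(x)\\
+\sum_l\int\partial_l\mathcal K_k(x-y)\big(v^l(x)-v^l(y)\big)\big(v(y)-v(x)\big)dy,
\end{multline*}
and we apply \eqref{damp} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{bv}, a bound for $v$ in $C^a$ gives a bound in $C^{a'}$, where
$$
a'=\min\big(\alpha,\ a+(a+\alpha-1)\big).
$$
Proposition \ref{strong1} allows us to start from $a=\frac25>1-\alpha$. We reach the exponent $\alpha$ in finitely many steps.
\end{proof}

On the critical line we shall use the following theorem of Silvestre \cite{Si}, as was done in the plane in \cite{LWXY}. Let $0<\beta<1$, and let $\rho$ be a bounded classical solution of $\partial_t\rho+v\cdot\nabla\rho+\Lambda^\beta\rho=0$ on $[0,T]\times\RR^3$, with $\sup_t\|v(t)\|_{C^{1-\beta}}\le K$. Then there is $b>0$, depending only on $\beta$ and $K$, such that
\begin{equation}\label{silv}
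\sup_{t_1\le t\le T}\|\rho(t)\|_{C^b}\le C(\beta,K,t_1)\,\|\rho\|_{L^\infty([0,T]\times\RR^3)}\qquad\hbox{for } 0<t_1\le T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The classical energy method \cite{BCD} gives a unique maximal solution in $C([0,T^*);H^\sigma)$. It is axisymmetric by uniqueness. For every $n>\frac52$, solutions in $H^n$ satisfy
\begin{multline*}
\frac d{dt}\|(v,\rho)\|_{H^n}^2+\|\Lambda^{\frac\alpha2}v\|_{H^n}^2+\|\Lambda^{\frac\beta2}\rho\|_{H^n}^2\\
\lesssim\big(1+\|\nabla v\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big)\|(v,\rho)\|_{H^n}^2 .
\end{multline*}
So the solution gains $\frac12\min(\alpha,\beta)$ derivatives at almost every time, and it keeps them afterwards. By iteration it is smooth on $(0,T^*)$. The same inequality shows that $T^*=\infty$ unless $\nabla v$ or $\nabla\rho$ becomes unbounded in finite time.

Assume that $T^*<\infty$. After shifting the origin of time, we may suppose that the data are smooth. All the bounds below are uniform on $[0,T^*)$.

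We first show that $v$ is bounded in $C^a$ for some $a\in(1-\beta,1)$. In case (II) this is Proposition \ref{strong2}, with $a=\frac25$. In case (I), Theorem \ref{thm2} and \eqref{energy} bound $v$ in $C^\alpha$, which is enough if $\alpha+\beta>1$. If $\alpha+\beta=1$, then \eqref{silv} applies. After one more shift of the origin of time, $\rho$ is bounded in $C^b$ for some $b>0$. Now \eqref{bv} bounds $v$ in $C^a$ for every $a<1$ with $a\le\min(\alpha+b,3\alpha-1)$. This minimum exceeds $\alpha=1-\beta$, as required.

Each application of \eqref{br} now raises the regularity of $\rho$ by $a+\beta-1>0$. Starting from $b=0$, we obtain in finitely many steps $\|\Delta_k\rho\|_{L^\infty}\le C_02^{-k(1+\delta)}$ for some $\delta>0$. Hence $\nabla\rho$ is bounded.

Next, $v$ is bounded in $C^a$ for some $a>1-\alpha$. In case (I) we take $a=\alpha$. In case (II) we use the equation
$$
\partial_t\omega+v\cdot\nabla\omega+\Lambda^\alpha\omega=\frac{v^r}r\,\omega+\curl(\rho e_z).
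$$
Since $v^r/r$ and $\nabla\rho$ are bounded, the maximum principle bounds $\omega$ in $L^\infty$. So in this case every $a<1$ will do.

Finally we iterate \eqref{bv}, now with $\|\Delta_kf\|_{L^\infty}\le C_02^{-k}$. Each step gains $a+\alpha-1>0$ until the exponent exceeds one. Thus $\nabla v$ is bounded as well, which contradicts $T^*<\infty$.
\end{proof}

\end{document}
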